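# Dichotomies for Manipulating Elections with Few Candidates

Claude

*Autonomous unpublished manuscript*

**Abstract**

Weighted coalitional manipulation can be NP-complete even when the number of candidates is a small constant. Outside the scoring protocols, the hard cases have mostly been identified one protocol at a time. We classify all protocols that depend only on the outcomes of the pairwise elections, for every fixed number of candidates. Manipulation is NP-complete if a certain finite configuration exists, and is in P otherwise. The result covers constructive and destructive manipulation, randomized protocols, and every treatment of pairwise ties. We also prove a dichotomy for all generalized scoring rules with rational coefficients, including Borda, Maximin and STV, when the manipulators' weights are within a constant factor of each other. As applications, we show that Llull elections are easy to manipulate with any fixed number of candidates, and that destructive manipulation of the Randomized Cup becomes hard at exactly seven candidates.

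## 1. Introduction

When agents decide by voting, some of them may gain by misreporting their preferences. With three or more candidates, no reasonable protocol excludes this (Gibbard 1973; Satterthwaite 1975). One can still hope that a useful misreport is hard to compute (Bartholdi, Tovey, & Trick 1989).

Conitzer and Sandholm (2002) showed that such hardness does not require many candidates. A coalition of weighted voters faces an NP-complete problem under Borda and STV with three candidates, under Copeland and Maximin with four, and under the Randomized Cup with seven. These numbers are optimal (Conitzer, Lang, & Sandholm 2003; Conitzer, Sandholm, & Lang 2007). Destructive manipulation of the Randomized Cup with three or more candidates was posed as an open problem in the 2003 paper.

The closest earlier classification is that of Hemaspaandra and Hemaspaandra (2007), which covers the scoring protocols. Among protocols based on pairwise elections, Faliszewski, Hemaspaandra, and Schnoor (2008) found that the complexity of Copeland depends on how ties are scored. They later gave a polynomial algorithm for the variant known as Llull with four candidates (2012). To our knowledge, Llull has remained open for every larger fixed number. With an unbounded number of candidates it is NP-complete (Faliszewski, Hemaspaandra, & Schnoor 2010).

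We prove two general classifications. Section 3 treats all protocols that decide by comparing rational linear functions of the vote totals. These are the rational *generalized scoring rules*, or *hyperplane rules* (Xia & Conitzer 2008; Mossel, Procaccia, & Rácz 2013). A geometric criterion separates hard from easy for coalitions with comparable weights. Section 4 contains our main result, Theorem 2: a dichotomy with *no restriction on the weights* for all protocols that see only the outcomes of the pairwise elections. It settles Llull there, and the Randomized Cup in Section 5.

Conitzer, Lang, and Sandholm (2003) proved easiness by showing that all manipulators may vote alike. We extend that idea. In the easy cases of Theorem 2, the manipulators can be sorted by weight and cut into a constant number of intervals, with everyone in an interval voting alike.

## 2. Voting protocols and manipulation goals

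The number $m$ of candidates is fixed. A *vote* is a total order of the candidates. Let $V$ be the set of votes and $d=m!$. A *profile* is a nonnegative vector $y\in\mathbb Q^V$ giving the weight cast for each vote. The unit vector of vote $c$ is $e_c$.

**Definition 1** *A* goal *is a set $\Gamma$ of profiles. It is* linear *if, for some finite set $\mathcal L$ of linear forms with integer coefficients, membership in $\Gamma$ depends only on the signs of these forms. It is a* majority goal *if membership depends only on who wins, ties or loses each pairwise election.*

Under Borda, Maximin and STV, "$p$ wins" and "$p$ does not win" are linear goals. Under Copeland and Cup they are majority goals. So is any bound on a candidate's winning probability under the Randomized Cup.

**Definition 2** Γ-MANIPULATION. *The input is an integer profile $s$ and positive integer weights $w_1\ge\dots\ge w_n$, all in binary. The question is whether there are votes $\sigma_1,\dots,\sigma_n$ whose* outcome *$s+\sum_jw_je_{\sigma_j}$ lies in $\Gamma$.*

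Such a $\sigma$ is a *solution*. The *spread* of the instance is $\rho=w_1/w_n$. For linear goals the problem is clearly in NP. Constants may depend on $\Gamma$, and $\lambda\ge1$ is a bound on all $|\ell(e_c)|$ with $\ell\in\mathcal L$. A form $\ell$ *separates* votes $a$ and $b$ if $\ell(e_a)\ne\ell(e_b)$.

## 3. Complexity of manipulation with comparable weights

Let $\Gamma$ be a linear goal, and add the coordinate forms to $\mathcal L$. For votes $a,b$, let $D_{a,b}$ be the rational cone generated by all $e_c-e_a$ and $e_c-e_b$ with $c\in V$. It describes the ways to move weight away from $a$ and $b$. We write $[x,v,y]$ for $x+\varepsilon v+\varepsilon^2y$ with sufficiently small $\varepsilon>0$. The sign of a form $\ell$ there is the first nonzero sign among $\ell(x),\ell(v),\ell(y)$, if there is one.

**Definition 3** *Let $y\in\Gamma$, and let $x$ be a profile such that every form of $\mathcal L$ that is nonzero at $x$ has the same sign at $y$. Let $T$ be the set of forms of $\mathcal L$ vanishing at $x$. Let $a,b$ be votes with $x_a,x_b>0$ that some form in $T$ separates. An* escape *is a vector $v\in D_{a,b}$ such that some form in $T$ is nonzero at $v$ and $[x,v,y]\in\Gamma$. If there is no escape, $(x,y,a,b)$ is a* trap.

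Only the signs of the forms at $x$ and $y$ matter, so finitely many linear programs decide whether a trap exists.

For example, take Borda with three candidates and the goal that $p$ wins. Let $x$ be uniform, let $y$ be a positive profile that $p$ wins, and let $a,b$ be the two votes with $p$ on top. Any $v\in D_{a,b}$ that changes the scores puts a rival ahead of $p$, so this is a trap.

**Theorem 1** *If a linear goal $\Gamma$ has a trap, then Γ-MANIPULATION is NP-complete, even with spread at most $1+\delta$ for any fixed $\delta>0$. If it has none, the problem can be solved in time $(n+1)^{O(1+\log\rho)}$ times a polynomial in the input length. In particular, it is then in P for bounded spread.*

The theorem follows from Lemmas 1–3.

### 3.1. Hardness

**Lemma 1** *A trap makes Γ-MANIPULATION NP-hard with spread at most $1+\delta$.*

**Proof**: Let $\pi(v)=(\ell(v))_{\ell\in T}$, and let $\Pi$ be the convex hull of the points $\pi(e_c)$. Let $\Phi$ be the smallest face of $\Pi$ containing the midpoint of $\pi(e_a)$ and $\pi(e_b)$. It has positive dimension. The cone $\pi(D_{a,b})$ is the tangent cone of $\Pi$ at that midpoint, so it contains $z-z'$ for all rational $z\in\Pi$ and $z'\in\Phi$.

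Choose an edge of $\Phi$. Let $a'$ be a vote mapped to one of its ends, and let $b'$ be a vote mapped to the nearest different point of the edge. Then $\pi(D_{a',b'})\subseteq\pi(D_{a,b})$. If $x_c=0$, coordinate $c$ belongs to $T$. It is nonnegative on $\Pi$ and zero at the midpoint, hence zero on $\Phi$. Therefore $x_{a'},x_{b'}>0$. Being an escape depends only on $\pi(v)$, so we may replace $a,b$ by $a',b'$. Every vote $c$ mapped to the edge now satisfies
$$\pi(e_c-e_a)=\mu_c\,\pi(e_b-e_a),\qquad\text{with }\mu_c=0\text{ or }\mu_c\ge1 .$$

We reduce from EXACT COVER BY 3-SETS, using the standard encoding of sets by digits (see Garey & Johnson 1979). Let the sets be $S_1,\dots,S_n$, with union $\{1,\dots,3t\}$. Let $\Delta$ be a common denominator of the $\mu_c$, and take an integer $M>\max(3/\delta,\ \Delta n\max_c\mu_c)$. Put
$$k_j=M^{3t}+\sum_{i\in S_j}M^{i-1},\qquad \beta=tM^{3t}+\sum_{i=1}^{3t}M^{i-1},\qquad \alpha=\sum_jk_j-\beta\ge0 .$$
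Scale $x$ and $y$ to be integral. Choose integers $\Lambda>\max_\ell|\ell(y)|$ and $N>2\lambda\Lambda\sum_jk_j$. The manipulators have weights $\Lambda k_j$, so the spread is at most $1+3/M$. The other voters cast
$$s=Nx+y-\Lambda(\alpha e_a+\beta e_b)\ge0 .$$

The outcome of $\sigma$ is $Nx+\Lambda v+y$, where $v=\sum_jk_je_{\sigma_j}-\alpha e_a-\beta e_b\in D_{a,b}$. It has the same signs as $[x,v,y]$. There is no escape, so $\sigma$ is a solution exactly when $\pi(v)=0$. Since the edge is a face of $\Pi$, this happens exactly when all $\sigma_j$ map to the edge and $\sum_jk_j\mu_{\sigma_j}=\beta$.

Multiplying this equation by $\Delta$ and comparing digits in base $M$ gives $\sum_{j:\,i\in S_j}\mu_{\sigma_j}=1$ for each $i$. Hence the sets with $\mu_{\sigma_j}\ne0$ form an exact cover. Conversely, an exact cover gives a solution: its members vote $b$ and the others vote $a$. ∎

### 3.2. Easiness

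We divide the manipulators into *bands* in one of two ways. Either they all form a *single band*, or they form *dyadic bands* according to the interval $[2^t,2^{t+1})$ that contains their weight. A *block* is an interval of manipulators in one band who cast the same vote. Definition 4 and Lemma 2 apply to either kind of band, and do not require $\mathcal L$ to contain the coordinates.

**Definition 4** *The* exchange property *holds if for every integer $K\ge1$ there are integers $q,L$ for which the following is true in every instance. Let $\sigma$ be a solution with outcome $y$. Let $T\subseteq\mathcal L$ contain a form separating votes $a,b$. Suppose that some $2q$ manipulators of one band, taken in order, vote $a,b,a,b,\dots$, and that the last of them has weight $w$. Suppose also that*
$$|\ell(y)|\le Kw\quad(\ell\in T),\qquad |\ell(y)|\ge Lw_1\quad(\ell\notin T).$$
*Then changing only these $2q$ votes can give a solution whose outcome $y'$ has $|\ell(y')|\ge Kw$ for some $\ell\in T$.*

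**Lemma 2** *If the exchange property holds, there is a constant $B$ such that every solvable instance has a solution with at most $B$ blocks in each band.*

**Proof**: By induction on $k$, we find integers $K_k\ge1$ and $B_k$ with the following property. If $|T|=k$, and some solution has outcome $y$ with $|\ell(y)|\ge K_kw_1$ for all $\ell\notin T$, then some solution has at most $B_k$ blocks per band. The case $T=\mathcal L$ is the lemma.

Call two votes equivalent if no form in $T$ separates them. A *run* is a maximal interval of manipulators in one band with equivalent votes. Suppose that a run puts weights $z_1,z_2,\dots$ on the distinct votes $c_1,c_2,\dots$. To *sort* it, give $c_1$ to its shortest initial segment of weight at least $z_1$. Continue with $c_2$ until the cumulative weight is at least $z_1+z_2$, and so on.

Sorting leaves at most $d$ blocks in the run and preserves every form in $T$. Each $z_i$ changes by less than the largest weight $w'$ in the run, so any other form changes by at most $d\lambda w'$. The largest weights of the bands sum to at most $3w_1$.

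For $k=0$, each band is one run. Sorting proves the claim with $K_0=3d\lambda+1$ and $B_0=d$.

For $k\ge1$, let $K=K_{k-1}$, take $q,L$ from Definition 4, and set
$$Q=2qd^2,\qquad C=4q\lambda+3(Q+4q)d\lambda,\qquad K_k=\max(L,\,C+K).$$
Let $g=\max_{\ell\in T}|\ell(y)|$. Take the longest prefix $1,\dots,i$, possibly empty, in which every weight is at least $g/K$ and every band has at most $Q$ runs. There are three cases.

1. We have $i=n$.
2. We have $g>Kw_{i+1}$. Let $\ell^*\in T$ attain $g$.
3. Neither of the above holds, so some band has $Q$ runs within the prefix. Take one manipulator from each of these runs and pair them off consecutively. At least $q$ of the pairs cast the same two inequivalent votes $a,b$, in that order. Apply the exchange property to them. Afterwards some $\ell^*\in T$ has absolute value at least $Kw_{i+1}$.

In every case the prefix now has at most $Q+4q$ runs per band. Sort these runs. In total, each form outside $T$ has changed by at most $Cw_1$. It therefore keeps its sign and has absolute value at least $Kw_1$. So we still have a solution.

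If $i<n$, add the votes of the prefix to $s$. Apply the induction hypothesis to the remaining manipulators and $T\setminus\{\ell^*\}$. This proves the claim with $B_k=d(Q+4q)+B_{k-1}$. ∎

With $t$ bands, there are $(n+1)^{O(t)}$ assignments with at most $B$ blocks per band, and we can try them all. There are at most $2+\log_2\rho$ dyadic bands, so the next lemma completes the proof of Theorem 1.

**Lemma 3** *A linear goal without traps has the exchange property for dyadic bands.*

**Proof**: We first show that every $(x,y,a,b)$ as in Definition 3 has a *stable* escape. By this we mean an escape
$$v=\sum_{i=1}^rn_i(e_{c_i}-e_{u_i}),\qquad u_i\in\{a,b\},\quad n_i>0,$$
such that each form in $T$ that vanishes at $v$ vanishes on every term.

Choose an escape $v$ at which the fewest forms in $T$ vanish. Suppose that one of these forms separates $c=c_i$ from $u=u_i$. Put $x'=x+\varepsilon v$ and $y'=[x,v,y]$. Then $x'$ is a profile with $x'_c,x'_u>0$, so $(x',y',c,u)$ has an escape $v'\in D_{c,u}$. We have $D_{c,u}\subseteq D_{a,b}+\mathbb Q(e_c-e_u)$ and $n_i>0$. Hence $v+\eta v'\in D_{a,b}$ for small $\eta>0$. The signs at $[x,v+\eta v',y]$ are those at $[x',v',y']$. So $v+\eta v'$ is an escape at which fewer forms vanish, a contradiction.

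Fix a stable escape with integer $n_i$ for each of the finitely many choices of $a,b$ and of the signs at $x,y$.

Now consider the situation of Definition 4, with $q>K$. Let $x$ be the orthogonal projection of $y$ onto the common kernel of $T$. Then $\|x-y\|=O(Kw)$. For large $L$, every form outside $T$ has the same nonzero sign at $x$ as at $y$. In particular, $x$ is a profile. Since $y_a,y_b\ge qw>Kw$, these two coordinates are outside $T$, and $x_a,x_b>0$. Let $v$ be the fixed stable escape for $(x,y,a,b)$, and let $N=2K+4\lambda r$.

The $2q$ manipulators have weights in $[w,2w)$. For each $i$, move unused ones from $u_i$ to $c_i$ until weight at least $Nn_iw$ has moved. This is possible if $q\ge N\sum_in_i$, and each overshoot is less than $2w$.

A form in $T$ that vanishes at $v$ is unchanged, by stability. Any other $\ell\in T$ changes by $Nw\,\ell(v)$, up to an error of $4\lambda rw$. It ends with the sign of $\ell(v)$ and absolute value at least $Kw$. Forms outside $T$ keep their signs if $L>4q\lambda$. So the new outcome has the signs of $[x,v,y]$ and lies in $\Gamma$. ∎

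### 3.3. The role of the spread

For general linear goals, traps do not account for all hardness once the spread is unbounded.

**Proposition 1** *Some linear goal on three candidates has no trap, although its manipulation problem is NP-complete.*

**Proof**: Number the votes $1,\dots,6$. Let $\Gamma$ contain the profiles with $2y_4<y_3<3y_4$, and those with $y_3=y_4=0$ and $y_1=y_2+y_5+y_6$.

Consider $(x,y,a,b)$ as in Definition 3. If $x_3=x_4=0$, then $5(e_3-e_a)+2(e_4-e_a)$ is an escape. Otherwise $y$ is of the first kind, and at most one of the forms $y_3-2y_4$ and $3y_4-y_3$ vanishes at $x$. Then one of $\pm(e_a-e_b)$ is an escape.

Given a PARTITION instance $k_1,\dots,k_t$ with sum $S$, take $s=0$ and the pair of weights $100^iS$ and $100^iS+k_i$ for each $i$. No outcome is of the first kind. Indeed, consider the heaviest pair with a member voting 3 or 4. If it uses both of these votes, then $y_3<2y_4$. If not, one of $y_3,y_4$ is more than 30 times the other.

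An outcome of the second kind divides the weights into equal halves. Each pair must be split between the halves, since the heaviest unsplit pair could not be balanced. So such an outcome exists exactly when the $k_i$ can be partitioned. ∎

## 4. Complexity of manipulation with arbitrary weights

We now let $\Gamma$ be a majority goal, viewed as a set of majority graphs.

### 4.1. The dichotomy

An *arc* is an ordered pair of distinct candidates. In a majority graph $\tau$ it is *won*, *tied* or *lost*, according to how its tail fares against its head. If $R$ is a set of arcs with no two opposite, $\tau^R$ is obtained from $\tau$ by making every arc of $R$ lost. A vote *contains* an arc if it ranks the tail above the head. Two opposite arcs count as a directed cycle.

A directed path from the tail of an arc to its head *spans* the arc. In an acyclic set of arcs, a *cover* is an arc spanned by no longer path. Every arc of the set is spanned by a path of covers. Reversing one cover keeps the set acyclic. Every acyclic set is contained in a vote.

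**Definition 5** *A* conflict *at $\tau\in\Gamma$ is a pair $(P,Z)$ of disjoint sets of arcs such that:*

1. *no arc of $P\cup Z$ is lost, and every tied pair carries an arc of $P\cup Z$;*
2. *$P\cup Z$ has a directed cycle, but deleting any one arc of $Z$ makes it acyclic;*
3. *$Z$ consists either of two or more won arcs, or of the two arcs on one tied pair.*

*A* release *is a nonempty set $R\subseteq P\cup Z$ with no two opposite arcs, such that $\tau^R\in\Gamma$ and no arc of $R\cap P$ is spanned by a path in $P\setminus R$. A conflict without a release is a* lock.

A finite search decides whether a lock exists. The simplest lock is a single tie that cannot be broken either way without leaving $\Gamma$. This is what drives the Copeland reduction of Conitzer and Sandholm (2002).

**Theorem 2** *Let $\Gamma$ be any majority goal on any fixed number of candidates. If $\Gamma$ has a lock, then Γ-MANIPULATION is NP-complete, even with spread at most $1+\delta$ for any fixed $\delta>0$. Otherwise it is in P for arbitrary weights. In that case every solvable instance has a solution that changes vote only $O(1)$ times along the order of the weights.*

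We need one lemma for each direction.

**Lemma 4** *A lock yields a trap.*

**Proof**: Let $(P,Z)$ be a lock at $\tau$. Write $M_g$ for the margin of arc $g$, and let $\mathcal L$ consist of the margins and the coordinates. Every majority graph arises from a profile (McGarvey 1953), and adding one copy of each vote makes that profile positive. Let $y$ be a positive profile with graph $\tau$. Let $x$ be a positive profile that ties the pairs of $P\cup Z$ and otherwise agrees with $\tau$. Then $T$ consists exactly of the margins on the pairs of $P\cup Z$.

Take distinct $f,f'\in Z$. Let $a$ be a vote containing $(P\cup Z)\setminus\{f\}$, and let $b$ be a vote containing $(P\cup Z)\setminus\{f'\}$. They disagree on $f$.

Suppose that $v$ is an escape, and let $R=\{g\in P\cup Z:M_g(v)<0\}$. Write $v=z-\alpha e_a-\beta e_b$, where $\alpha,\beta\ge0$ and $z$ is a profile of total weight $\alpha+\beta$. For $g\in P$ we have $M_g(v)\le0$, with equality exactly when every vote used by $z$ contains $g$. By transitivity, no arc of $R\cap P$ is spanned by a path in $P\setminus R$.

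If $R\cap P$ is empty, every vote used by $z$ contains $P$, and so omits an arc of $Z$. The votes $a$ and $b$ each omit exactly one. Hence $\sum_{g\in Z}M_g(v)\le0$. Some form in $T$ is nonzero at $v$, so $R$ is nonempty in any case.

Finally, an arc $g\in P\cup Z$ with $M_g(v)>0$ lies in $Z$. It is either already won in $\tau$, or opposite to an arc of $R$. Thus the majority graph of $[x,v,y]$ is $\tau^R$. So $R$ is a release, a contradiction. ∎

The escapes of Section 3 need weight to be moved in prescribed proportions. That may be impossible when the weights decrease quickly. The next lemma lets us change one pairwise election at a time instead.

**Lemma 5** *Suppose that $\Gamma$ has no lock. Let $\tau\in\Gamma$, and let $H$ be a set of pairs that includes all ties of $\tau$. Let $a,b$ be votes that disagree on some pair of $H$, and suppose that no arc on $H$ contained in both is lost. Then there are distinct pairs $f_1,\dots,f_r\in H$ with $r\ge1$, votes $u_i\in\{a,b\}$, and votes $c_i$ such that:*

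- *among the pairs of $H\setminus\{f_1,\dots,f_{i-1}\}$, the votes $c_i$ and $u_i$ disagree exactly on $f_i$;*
- *changing $\tau$ so that each $f_i$ is won in the direction of $c_i$ gives a member of $\Gamma$.*

**Proof**: Call a pair *contested* if $a$ and $b$ disagree on it. Call an arc *shared* if both contain it. We maintain the set $U\subseteq H$ of pairs not yet chosen, and a target $\tau'\in\Gamma$. Let $P$ be the set of shared arcs on $U$ that are not lost in $\tau'$. The invariants are as follows.

- (I) The target agrees with $\tau$ outside $H$ and on $P$. Each chosen $f_i$ is won in the direction of $c_i$.
- (II) Every shared arc on $U$ that is spanned by a path in $P$ belongs to $P$.

They hold initially, with $U=H$ and $\tau'=\tau$. By (I), all ties of $\tau'$ lie in $U$. Write $a|U$ and $b|U$ for the sets of arcs of $a$ and $b$ on $U$. We repeatedly take the first of the following steps that applies.

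*Step 1: some cover of $a|U$ or $b|U$ is lost in $\tau'$.* Choose its pair as the next $f_i$, and let $u_i$ be the corresponding vote. Let $c_i$ be a vote containing $u_i|U$ with this cover reversed. Remove $f_i$ from $U$. The set $P$ is unchanged, and the invariants persist.

*Step 2: no pair of $U$ is contested.* Stop. All covers of $a|U$ lie in $P$, so $P=a|U$ by (II). By (I), $\tau'$ is the graph required by the lemma. At least one pair has been chosen, because $H$ had a contested pair.

*Step 3: otherwise.* We find a conflict at $\tau'$ and use it to revise the target.

Suppose first that some contested pair is tied in $\tau'$. Transform $a$ into $b$ by adjacent swaps, swapping each contested pair once and no other pair. Consider the first swap of a pair that is tied in $\tau'$. Let $Z$ be the two arcs on that pair. Let $P'$ consist of $P$ and the arcs of $a$ on the other tied contested pairs. The votes just before and after the swap show that $(P',Z)$ is a conflict.

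Suppose instead that no contested pair is tied. A contested pair of $U$ is spanned in one direction by covers of $a|U$, and in the other by covers of $b|U$. So the covers of these two sets together contain a directed cycle. None of them is lost. Thus the shared covers lie in $P$, and the contested covers are won. Let $Z$ be a minimal set of contested covers for which $P\cup Z$ has a cycle. Any single cover lies together with $P$ in $a$ or in $b$, so $|Z|\ge2$. Hence $(P,Z)$ is a conflict.

In either case, take a release $R$ and replace $\tau'$ by $(\tau')^R$. Then $P$ becomes $P\setminus R$. Invariant (I) persists, and (II) persists by the path condition on releases.

The sum of $|U|$, $|P|$ and the number of ties never increases. Step 1 decreases it. Step 3 decreases it too, unless $R$ consists of won arcs of $Z$. In that case a cover has become lost, and Step 1 comes next. So the process stops. ∎

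**Proof of Theorem 2**: Hardness follows from Lemmas 4 and 1. Suppose that there is no lock, and let $\mathcal L$ contain one margin for each pair. By Lemma 2, it suffices to prove the exchange property for a single band. Given $K$, set $N=K+2$, $q=2N^{m^2}$ and $L=4q+1$.

In the situation of Definition 4, let $\tau$ be the majority graph of $y$, and view $T$ as a set of pairs. It includes all ties. Obtain $H$ from $T$ by deleting the pairs on which $a$ and $b$ share a lost arc. Apply Lemma 5.

Since the $2q$ votes alternate, we can choose successive groups $G_1,\dots,G_r$ of these manipulators such that $G_i$ has $N^{r-i+1}$ members, all voting $u_i$. Change the votes of $G_i$ to $c_i$.

Let $\omega_i\ge w$ be the smallest weight in $G_i$. Earlier groups do not affect $f_i$. The group $G_i$ moves its margin by at least $2N^{r-i+1}\omega_i$ in the direction of $c_i$. Later groups have total weight at most $2N^{r-i}\omega_i$. So the final margin in that direction is at least
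$$2N^{r-i}(N-2)\,\omega_i-Kw\ \ge\ Kw .$$

The other margins on $H$ do not change. On a pair of $T\setminus H$, only supporters of the loser change their votes, so the winner stays the same. Margins outside $T$ change by at most $4qw_1<Lw_1$. Thus the new majority graph is the member of $\Gamma$ provided by Lemma 5. ∎

The criterion is simpler when pairwise ties are broken in advance. Call a directed cycle of a tournament $\tau\in\Gamma$ *isolated* if reversing any nonempty set of its arcs gives a tournament outside $\Gamma$.

**Corollary 1** *Let $\Gamma$ be a majority goal.*

1. *Suppose that, for every $\tau\in\Gamma$, every directed cycle of won or tied arcs has a nonempty subset $R$, with no two opposite arcs, such that $\tau^R\in\Gamma$. Then Γ-MANIPULATION is in P.*
2. *If a tournament in $\Gamma$ has an isolated cycle, then Γ-MANIPULATION is NP-complete.*
3. *If $\Gamma$ depends only on the tournament obtained by breaking pairwise ties in a fixed way, then one of these two conditions holds.*

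**Proof**: In a conflict, $Z$ and the covers of $P$ together contain a directed cycle. A subset of this cycle automatically meets the path condition on releases. This proves part 1. An isolated cycle $Z$ gives the lock $(\emptyset,Z)$, which proves part 2.

For part 3, suppose that there is no isolated cycle, and consider a cycle as in part 1. If tie-breaking makes one of its arcs lost, take that arc as $R$. Otherwise it is a cycle of the tie-broken tournament, and $R$ exists because it is not isolated. ∎

### 4.2. Llull and Copeland

In the *Llull* protocol, a candidate's score is the number of opponents it defeats or ties, and the highest score wins.

**Theorem 3** *For every fixed number of candidates, constructive weighted coalitional manipulation of Llull is in P. This holds whether the preferred candidate $p$ must win alone or may share the win.*

**Proof**: We check part 1 of Corollary 1. If the cycle has a tied arc whose tail is not $p$, make that arc lost. This lowers one rival's score and changes no other score. All cycles of length two are covered by this case.

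Otherwise, make all arcs of the cycle lost. Each candidate on the cycle gives up a point against its successor and gains at most one against its predecessor. If $p$ is on the cycle, it does gain that point, because the arc entering $p$ was won. So the score of $p$ is unchanged and no rival's score increases. ∎

Copeland and Llull agree when there are no pairwise ties. It follows that Copeland is easy to manipulate, for every fixed number of candidates, whenever the total weight is odd. Its hardness with few candidates is due entirely to ties.

## 5. Effect of randomization

The *Randomized Cup* places the candidates uniformly at random on the leaves of a balanced binary tree, and plays a knockout competition by pairwise elections. We break pairwise ties in a fixed way. The *standard* tree is the balanced tree whose deepest leaves lie as far left as possible. Destructive manipulation asks whether the coalition can make a candidate $h$ win with probability less than a given number.

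**Theorem 4** *Destructive weighted coalitional manipulation of the Randomized Cup is in P with at most six candidates, on every balanced tree. For every fixed $m\ge7$, it is NP-complete on the standard tree.*

**Proof**: The *side trees* of $h$ are the subtrees that hang off its path to the root. Candidate $h$ wins exactly when it defeats the winner of each side tree.

*At most six candidates.* The thresholds define only finitely many goals. By Corollary 1, it suffices to exclude a cycle in a tournament on which every single reversal strictly raises the probability that $h$ wins.

Let $A$ be the candidates who defeat $h$, and $B$ those whom $h$ defeats. Reversing an arc out of $h$ cannot help $h$. Nor can reversing an arc from $B$ to $A$, because side trees have at most two rounds. So the cycle lies within $A$ or within $B$. A match within one of these sets matters only in the first round of a side tree with three or four leaves, and only when its winner next meets the other set.

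If $|A|\le1$, the cycle lies in $B$. Reversing $(b,b')$ then helps only if $b'$ defeats the member of $A$ and $b$ does not. This cannot hold all around a cycle.

In the remaining cases, note that a match can matter only if every side tree contains a member of $B$. This forces $m=6$, a cycle on three candidates $u,u',u''$, two candidates $v,v'$ in the other set, and exactly two side trees. Let $\chi(\cdot,\cdot)$ indicate that the member of $B$ wins a match between the two sets. If $u$ defeats $u'$, the number of relevant placements won by $h$ is proportional to the following quantity.

| Sizes of side trees | $S(u,u'')$ |
|---|---|
| 2 and 3 | $\chi(u,v)\chi(u'',v')+\chi(u,v')\chi(u'',v)$ |
| 1 and 4, cycle in $A$ | $\chi(u,v)\chi(u'',v)+\chi(u,v')\chi(u'',v')$ |
| 1 and 4, cycle in $B$ | $\chi(u,v^*)$, where $v^*$ wins between $v$ and $v'$ |

Reversing $(u,u')$ changes this quantity by $S(u',u'')-S(u,u'')$. Each $S$ is symmetric or depends only on its first argument. So the three changes around the cycle sum to zero, and they cannot all be positive.

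*At least seven candidates.* We extend the seven-candidate tournament of Conitzer and Sandholm (2002). Let $A=\{a_0,a_1,a_2\}$ and $B=\{b_0,b_1,b_2\}$, with indices modulo 3.

- Candidate $a_i$ defeats $a_{i+1}$ and $h$.
- Candidate $b_i$ defeats $a_i$, and loses to $h$ and to the rest of $A$.
- Every further candidate loses to $h$ and defeats all of $A\cup B$.

Let $\nu$ be the number of indices $i$ for which $b_i$ defeats $b_{i+1}$. We show that $\nu=0$ strictly minimizes the probability that $h$ wins. Then $B$ is an isolated cycle for a suitable threshold, and Corollary 1 applies.

Call a side tree *pure* if it is filled from $A\cup B$, and *good* if in addition a member of $B$ wins it. Then $h$ wins exactly when all pure side trees are good. We count the winning placements of $\{h\}\cup A\cup B$. Let $n_{24}$ be the number of ways to choose a leaf for $h$, a side tree of size 2 and a side tree of size 4. Define $n_{15}$ likewise. Below, $(i,j,k)$ stands for $(i,i+1,i+2)$, and a *bracket* is a filling of a tree up to its symmetries.

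(a) *Placements with no pure side tree of size above 4.* Change the winner of $b_i,b_j$ from $b_j$ to $b_i$. A pure tree becomes good when this winner then faces $a_i$, or the winner of $(a_i,b_k)$, or the winner of $(a_i,a_j)$. It ceases to be good when the winner faces $a_j$, or the winner of $(a_j,b_k)$, or the winner of $(a_j,a_k)$.

At most one side tree has size 3, so any other pure side tree has size at most 2. The first two kinds of gain and loss therefore cancel on exchanging $a_i$ and $a_j$. The third kinds cancel on rotating the labels of $A$, except when the two remaining members of $A\cup B$ form a side tree. That tree is the good $(a_k,b_k)$ for a gain, and the bad $(a_i,b_k)$ for a loss. The two trees have $8\cdot2$ symmetries, so the count is a constant plus $16n_{24}\nu$.

(b) *Placements with a pure side tree of size 5.* Its halves are a pair and a triple. Suppose first that it omits $b_k$. If the pair is $(b_i,b_j)$, exactly one bracket is good. The only other bracket that depends on $B$ is $((a_i,b_i),b_j)$ against $(a_j,a_k)$, which is good when $b_j$ defeats $b_i$. Over all three omissions, the good brackets number a constant minus $\nu$.

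Now sum over the three ways to omit a member of $A$.

- Pairs from $A$ give three good brackets in total.
- With a mixed pair, the triples that make the result depend on $B$ have the form $((b_u,b_v),a_u)$ or $((b_v,a_v),b_u)$. Each form gives one such bracket per ordered pair $(u,v)$, good when $b_u$ defeats $b_v$. Their total is constant.
- With the pair $(b_i,b_j)$, there are nine triples, of which $a_i$ wins four and $a_j$ wins three.

So these good brackets number a constant plus $\nu$. The two effects cancel unless the omitted candidate is a side tree by itself, in which case it must belong to $B$. Each bracket has four fillings, so the count is a constant minus $4n_{15}\nu$.

(c) *Placements with a pure side tree of size 6.* In the standard tree its halves are a pair and a quadruple.

- The pair $(b_i,b_j)$ and the pair $(a_k,b_k)$ each give one good bracket, and one more if $b_i$ defeats $b_j$.
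- A pair $(a_u,b_v)$ with $u\ne v$ gives none.
- The pair $(a_i,a_j)$ gives a good bracket only if $b_i$ defeats both other members of $B$.

So this count is smallest at $\nu=0$.

It remains to check that $16n_{24}>4n_{15}$. The standard tree has at most one subtree of size 5, and its sibling has size 4 or 8. These two cases give $n_{15}=4$, $n_{24}\ge2$ and $n_{15}=8$, $n_{24}\ge8$, respectively. If there is no such subtree, then $n_{15}=0$. There is then a subtree of size 7 or 8, or one of size 6 with a sibling of size 4, so $n_{24}\ge1$. ∎

## 6. Conclusions and future research

With a fixed number of candidates, weighted manipulation toward a majority goal is always either NP-complete or in P, and a finite search tells which. The hard cases remain hard with nearly equal weights. The easy cases are all solved by sorting the coalition and trying a constant number of cuts. For coalitions of bounded spread, the classification extends to all linear goals.

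We have not obtained a dichotomy for all linear goals with unbounded spread. Proposition 1 shows that it would need a criterion other than traps. Two smaller questions also remain. The exponent of our algorithm grows with the number of candidates, and we do not know whether this is necessary for Llull. For nine or more candidates, our hardness proof for the Randomized Cup is stated only for the standard tree, although Corollary 1 reduces any other given tree to a finite check.

## References

Bartholdi, J.; Tovey, C.; and Trick, M. 1989. The computational difficulty of manipulating an election. *Social Choice and Welfare* 6.

Conitzer, V., and Sandholm, T. 2002. Complexity of manipulating elections with few candidates. *AAAI*. arXiv:cs/0205076.

Conitzer, V.; Lang, J.; and Sandholm, T. 2003. How many candidates are needed to make elections hard to manipulate? *TARK*. arXiv:cs/0307003.

Conitzer, V.; Sandholm, T.; and Lang, J. 2007. When are elections with few candidates hard to manipulate? *Journal of the ACM* 54.

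Faliszewski, P.; Hemaspaandra, E.; and Schnoor, H. 2008. Copeland voting: Ties matter. *AAMAS*.

Faliszewski, P.; Hemaspaandra, E.; and Schnoor, H. 2010. Manipulation of Copeland elections. *AAMAS*.

Faliszewski, P.; Hemaspaandra, E.; and Schnoor, H. 2012. Weighted manipulation for four-candidate Llull is easy. *ECAI*.

Garey, M., and Johnson, D. 1979. *Computers and Intractability*. Freeman.

Gibbard, A. 1973. Manipulation of voting schemes: A general result. *Econometrica* 41.

Hemaspaandra, E., and Hemaspaandra, L. 2007. Dichotomy for voting systems. *Journal of Computer and System Sciences* 73.

McGarvey, D. 1953. A theorem on the construction of voting paradoxes. *Econometrica* 21.

Mossel, E.; Procaccia, A.; and Rácz, M. 2013. A smooth transition from powerlessness to absolute power. *Journal of Artificial Intelligence Research* 48.

Satterthwaite, M. 1975. Strategy-proofness and Arrow's conditions. *Journal of Economic Theory* 10.

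Xia, L., and Conitzer, V. 2008. Generalized scoring rules and the frequency of coalitional manipulability. *ACM EC*.
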